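\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}

\title[Generalized Onsager algebras: a short proof]
{A short proof of the presentation theorem for generalized Onsager algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fk$ be the Lie subalgebra of a Kac-Moody algebra $\fg$ fixed by the
Chevalley involution. We give a short proof of the theorem, due to Berman
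and Stokman, that $\fk$ is presented by inhomogeneous Serre relations, and
of the fact that its associated graded Lie algebra is the positive part of
$\fg$. The graded statement is proved first, by writing down the inverse
isomorphism. Generation and completeness of the relations then follow
together. The proof uses only the Serre presentation of $\fg$ and the
Poincar\'e-Birkhoff-Witt theorem, and it applies to every generalized
Cartan matrix.
\end{abstract}

\maketitle

\section{Introduction}

Onsager's \cite{O} solution of the planar Ising model rests on a Lie
algebra that can be defined by two generators $B_0,B_1$ and the
Dolan-Grady \cite{DG} relations
\[
(\ad B_i)^3B_j+4(\ad B_i)B_j=0,\qquad \{i,j\}=\{0,1\}.
\]
Roan \cite{Ro} recognized it as the algebra of fixed points of the
Chevalley involution in type $A_1^{(1)}$. Types $A_n^{(1)}$ and $D_n^{(1)}$
were treated in \cite{UI} and \cite{DU}.

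For a symmetrizable generalized Cartan matrix $A$, Stokman \cite{St}
defined a generalized Onsager algebra $\cL$ by relations of the same kind.
His main result \cite[Thm.~2.7]{St} states that two natural maps
\[
\psi:\cL\rightarrow\fk,\qquad \varphi:\fn\rightarrow\Gr(\cL)
\]
are isomorphisms. Here $\fk$ is the fix-point subalgebra and $\fn$ the
positive part of the Kac-Moody algebra $\fg$ of $A$. The presentation of
$\fk$ is older. Hainke, K\"ohl and Levy \cite[Thm.~2.4]{HKL} prove it with
the relations in factorized form and attribute it to Berman
\cite[Thm.~1.31]{Be}. For Berman's paper we rely on their account.

The proofs in \cite{HKL} and \cite{St} are the closest to ours. Both check
the relations, prove by an induction over the roots that $\psi$ is
surjective, and prove injectivity by a further argument. In \cite{HKL} the
relations come from embedding rank two algebras into simply laced ones, and
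injectivity comes from comparing dimensions with root multiplicities. In
\cite{St} injectivity is an induction on expansions in Lie monomials, after
which $\varphi$ is treated with bases of the root spaces. Both quote the
Gabber-Kac theorem \cite{GK} to construct $\varphi$.

We keep the filtration and the map $\varphi$ but reverse the order of the
argument. Taking the top degree component of $\psi$ gives a Lie algebra
homomorphism $\sigma:\Gr(\cL)\rightarrow\fn$. It is inverse to $\varphi$,
because it is so on generators. Hence $\psi$ followed by the projection
onto $\fn$ is bijective. That projection is injective on $\fk$, so $\psi$
is bijective. No generation lemma is needed, nor any roots, bases or
dimension count. The only computation is one $\mathfrak{sl}_2$ identity.
It gives the relations, and by a classical argument it also gives the
existence of $\varphi$, so the Gabber-Kac theorem and symmetrizability are
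not needed either.

The simplification lies in this arrangement; the tools are known. The
homogeneous components of $\sigma$ appear as linear maps at the end of the
proof in \cite{St}, and $\Gr(\fk)\simeq\fn$ is noted in \cite{HKL}. For
quantum symmetric pairs, the projection onto one half of the algebra was
used by Letzter \cite{Le} and by Kolb and Yakimov \cite{KY}, who relate its
bijectivity to the associated graded algebra. Berenstein, Gainutdinov and
Gorbounov \cite[\S 3.2]{BGG} use leading terms in $U(\fg)$ to present
electrical Lie algebras, also without assuming symmetrizability.

Section \ref{main} proves the theorem from two standard facts about $\fg$,
both of which are taken as known in \cite{HKL,St}. Section \ref{standard}
derives these two facts from the defining relations.

\section{The generalized Onsager algebra}\label{main}

Fix a generalized Cartan matrix $A=(a_{ij})_{i,j=1}^n$. Thus $a_{ii}=2$,
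the other entries are nonpositive integers, and $a_{ij}=0$ implies
$a_{ji}=0$. Choose a complex realization $(\fh,\{\alpha_i\},\{h_i\})$ of
$A$, so that $h_i\in\fh$, $\alpha_j\in\fh^*$ and $\alpha_j(h_i)=a_{ij}$. As
in \cite{St}, the Kac-Moody algebra $\fg$ is defined by the generators
$\fh$ and $e_i,f_i$ ($1\leq i\leq n$), the relations
\begin{equation}\label{basic}
[h,h']=0,\quad [h,e_j]=\alpha_j(h)e_j,\quad [h,f_j]=-\alpha_j(h)f_j,\quad
[e_i,f_j]=\delta_{ij}h_i
\end{equation}
for $h,h'\in\fh$, and the Serre relations
\begin{equation}\label{serre}
(\ad e_i)^{1-a_{ij}}e_j=0,\qquad (\ad f_i)^{1-a_{ij}}f_j=0\qquad (i\neq j).
\end{equation}
The assignment $e_i\mapsto -f_i$, $f_i\mapsto -e_i$, $h\mapsto -h$ respects
these relations and defines the Chevalley involution $\omega$. The
relations are homogeneous when $e_i,\fh,f_i$ have degrees $1,0,-1$. Hence
$\fg=\bigoplus_{\ell\in\mathbb{Z}}\fg(\ell)$ is graded, and
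$\omega(\fg(\ell))=\fg(-\ell)$. Write $\fn$ for the subalgebra generated by
$e_1,\ldots,e_n$. The two standard facts are the following.

\begin{lem}\label{facts}
{\bf a.} We have $\fn=\bigoplus_{\ell>0}\fg(\ell)$, and $\omega$ acts as
$-1$ on $\fg(0)$.\\
{\bf b.} If elements $b_1,\ldots,b_n$ of a Lie algebra $\fa$ satisfy
$(\ad b_i)^{1-a_{ij}}b_j=0$ for all $i\neq j$, then $e_i\mapsto b_i$
extends to a Lie algebra homomorphism $\fn\rightarrow\fa$.
\end{lem}

\begin{defi}
Set $\fk:=\{y\in\fg \mid \omega(y)=y\}$ and $Y_i:=e_i-f_i\in\fk$. For
$i\neq j$ define monic polynomials $P^{ij}_r(t)$ of degree $r$ by
\begin{equation}\label{rec}
P^{ij}_0=1,\qquad P^{ij}_1=t,\qquad
P^{ij}_{r+1}=tP^{ij}_r-r(r-1+a_{ij})P^{ij}_{r-1}\quad (r\geq 1).
\end{equation}
\end{defi}

The coefficient of $t^s$ in $P^{ij}_r$ is the integer $c_s^{ij}[r]$ of
\cite[Def.~2.3]{St}, whose defining recursion is \eqref{rec} read
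coefficientwise.

\begin{prop}\label{relations}
For $i\neq j$ we have $P^{ij}_{1-a_{ij}}(\ad Y_i)Y_j=0$.
\end{prop}

\begin{proof}
Put $v_r:=(\ad e_i)^re_j$ and $v_{-1}:=0$. The relations \eqref{basic}
alone give $[f_i,v_0]=0$ and
$[f_i,v_{r+1}]=[e_i,[f_i,v_r]]-(a_{ij}+2r)v_r$, and hence the usual
$\mathfrak{sl}_2$ identity
\begin{equation}\label{sl2}
[f_i,v_r]=-r(r-1+a_{ij})v_{r-1}\qquad (r\geq 0).
\end{equation}
So $v_{r+1}=(\ad Y_i)v_r-r(r-1+a_{ij})v_{r-1}$. Comparing with \eqref{rec}
we get $v_r=P_r^{ij}(\ad Y_i)e_j$. By \eqref{serre}, the operator
$P^{ij}_{1-a_{ij}}(\ad Y_i)$ therefore kills $e_j$. It commutes with
$\omega$, so it also kills $Y_j=e_j+\omega(e_j)$.
\end{proof}

\begin{defi}[{\cite[Def.~2.5]{St}}]
The generalized Onsager algebra $\cL$ is the quotient of the free complex
Lie algebra on $B_1,\ldots,B_n$ by the relations
\begin{equation}\label{DG}
P^{ij}_{1-a_{ij}}(\ad B_i)B_j=0\qquad (i\neq j).
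\end{equation}
\end{defi}

Let $\cL_\ell$ be the span of the iterated brackets of at most $\ell$
generators, with $\cL_0=0$. Then
$[\cL_k,\cL_\ell]\subseteq\cL_{k+\ell}$, so
\[
\Gr(\cL):=\bigoplus_{\ell\geq 1}\cL_\ell/\cL_{\ell-1}
\]
is a graded Lie algebra. We write $[x]_\ell$ for the class of
$x\in\cL_\ell$ modulo $\cL_{\ell-1}$. By construction the $[B_i]_1$
generate $\Gr(\cL)$.

For symmetrizable $A$ the next statement is \cite[Thm.~2.7]{St}.

\begin{thm}\label{thm}
Let $A$ be any generalized Cartan matrix.\\
{\bf a.} The assignment $B_i\mapsto Y_i$ defines an isomorphism of Lie
algebras $\psi:\cL\rightarrow\fk$.\\
{\bf b.} The assignment $e_i\mapsto [B_i]_1$ defines an isomorphism of
graded Lie algebras $\varphi:\fn\rightarrow\Gr(\cL)$.
\end{thm}

\begin{proof}
The homomorphism $\psi$ exists by Proposition \ref{relations}. Since
$P_r^{ij}$ is monic of degree $r$, the relation \eqref{DG} gives
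$(\ad [B_i]_1)^{1-a_{ij}}[B_j]_1=0$. So $\varphi$ exists by Lemma
\ref{facts}\,{\bf b}, and it preserves degrees. Let
$p_\ell:\fg\rightarrow\fg(\ell)$ be the projections, and put
$\fg_{\leq\ell}:=\bigoplus_{k\leq\ell}\fg(k)$.

\smallskip\noindent
{\bf b.} As $Y_i\in\fg_{\leq 1}$, we have
$\psi(\cL_\ell)\subseteq\fg_{\leq\ell}$. Hence
\[
\sigma:\Gr(\cL)\rightarrow\fn,\qquad \sigma([x]_\ell):=p_\ell(\psi(x))
\]
is a well defined linear map. It is a Lie algebra homomorphism, because
$p_{k+\ell}([u,v])=[p_k(u),p_\ell(v)]$ for $u\in\fg_{\leq k}$ and
$v\in\fg_{\leq\ell}$. It sends $[B_i]_1$ to $e_i$. Thus $\sigma\varphi$ and
$\varphi\sigma$ fix the generators of $\fn$ and of $\Gr(\cL)$ respectively,
and $\sigma=\varphi^{-1}$.

\smallskip\noindent
{\bf a.} Let $p:=\sum_{\ell>0}p_\ell:\fg\rightarrow\fn$. The map $p\psi$
sends $\cL_\ell$ into $\fg(1)\oplus\cdots\oplus\fg(\ell)$, and on
successive quotients it induces the bijections
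$\sigma:\cL_\ell/\cL_{\ell-1}\rightarrow\fg(\ell)$. Both filtrations start
at zero and are exhaustive, so $p\psi:\cL\rightarrow\fn$ is bijective.

It remains to see that $p$ is injective on $\fk$. If $y\in\fk$ and
$p(y)=0$, then $p_{-\ell}(y)=\omega(p_\ell(y))=0$ for all $\ell>0$. So
$y\in\fg(0)$, and $y=\omega(y)=-y$ forces $y=0$. Hence $\psi$ is bijective,
with inverse $(p\psi)^{-1}\circ p|_{\fk}$.
\end{proof}

\begin{rema}
The relations \eqref{DG} are those of \cite{HKL}. Indeed, put $m=-a_{ij}$
and let $v$ be a lowest weight vector of the irreducible
$\mathfrak{sl}_2$-module of dimension $m+1$. The proof of Proposition
\ref{relations} gives $P_r^{ij}(e-f)v=e^rv$. So $v$ is cyclic for $e-f$,
whose characteristic polynomial is therefore $P^{ij}_{m+1}$. Since $e-f$ is
conjugate to $\sqrt{-1}\,h$, we obtain
$P^{ij}_{m+1}(t)=\prod_{k=0}^m\bigl(t-\sqrt{-1}\,(m-2k)\bigr)$.
\end{rema}

\section{The positive part of the Kac-Moody algebra}\label{standard}

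This section proves Lemma \ref{facts}, so that no structure theory of $\fg$
has to be quoted. The arguments are the classical ones from the proof of
Serre's theorem, cf.\ \cite[\S 18]{Hu} and \cite[Thm.~1.2 and \S 3.3]{Ka}.
Of the results in Section \ref{main} we use only \eqref{sl2}, which holds
whenever the relations \eqref{basic} do.

\begin{proof}[Proof of Lemma \ref{facts}\,{\bf a}]
Let $\overline{\fh}$ be the image of $\fh$ in $\fg$. By \eqref{basic} and
the Leibniz rule, $[\overline{\fh},\fn]\subseteq\fn$ and
$[f_i,\fn]\subseteq\overline{\fh}+\fn$. So the $\omega$-stable subspace
$\omega(\fn)+\overline{\fh}+\fn$ is preserved by $\ad\overline{\fh}$ and
$\ad f_i$, and then also by $\ad e_i$. It is thus an ideal containing the
generators, and equals $\fg$. Comparing degrees gives
$\fn=\bigoplus_{\ell>0}\fg(\ell)$ and $\fg(0)=\overline{\fh}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{facts}\,{\bf b}]
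Let $T$ be the free associative algebra on $x_1,\ldots,x_n$. Let $E_i$ be
left multiplication by $x_i$, and let $H_h$ ($h\in\fh$) be the derivation
with $H_h(x_j)=\alpha_j(h)x_j$. Define $F_i$ recursively by
\begin{equation}\label{F}
F_i(1)=0,\qquad F_i(x_ju)=x_jF_i(u)-\delta_{ij}H_{h_i}(u).
\end{equation}
These operators satisfy \eqref{basic}. The last relation is \eqref{F}. The
others hold because words are eigenvectors of $H_h$, while $E_i$ adds a
letter $x_i$ and $F_i$ removes one.

For $i\neq j$ put $S_{ij}^+:=(\ad E_i)^{1-a_{ij}}E_j$ and
$S_{ij}^-:=(\ad F_i)^{1-a_{ij}}F_j$. Then $[F_k,S_{ij}^+]=0$ for all $k$.
For $k=i$ this is \eqref{sl2} with $r=1-a_{ij}$. For $k\neq i$ the operator
$F_k$ commutes with $E_i$, so
\[
[F_k,S_{ij}^+]=-\delta_{jk}(\ad E_i)^{1-a_{ij}}H_{h_j}
=\delta_{jk}\,a_{ji}\,(\ad E_i)^{-a_{ij}}E_i=0,
\]
since either $a_{ij}<0$ or $a_{ji}=0$. The symmetry
$(E,F,H)\mapsto(F,E,-H)$ of \eqref{basic} gives $[E_k,S_{ij}^-]=0$ as well.
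As $S_{ij}^-(1)=0$, it follows that $S_{ij}^-=0$.

The operator $S_{ij}^+$ is left multiplication by
$s_{ij}:=(\ad x_i)^{1-a_{ij}}x_j$. Let $J$ be the two-sided ideal generated
by the $s_{ij}$. It is stable under $E_k$ and $H_h$. It is also stable under
$F_k$: we have $F_k(s_{ij}u)=s_{ij}F_k(u)\in J$, and \eqref{F} then gives
$F_k(ws_{ij}u)\in J$ by induction on the length of the word $w$. So $T/J$
is a $\fg$-module on which $e_i$ acts as left multiplication by $x_i$.

Every $x\in\fn$ therefore acts as a left multiplication, and
$x\mapsto x\cdot 1$ is a Lie algebra homomorphism $\fn\rightarrow T/J$
sending $e_i$ to $x_i$. Compose it with the algebra homomorphism
$T/J\rightarrow U(\fa)$, $x_i\mapsto b_i$, which exists by the hypothesis
on the $b_i$. The composite sends $e_i$ to $b_i$. So it takes values in
$\fa$, which embeds in $U(\fa)$ by the Poincar\'e-Birkhoff-Witt theorem.
\end{proof}

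\begin{rema}
The proofs of Lemma \ref{facts}, Proposition \ref{relations} and Theorem
\ref{thm} use the ground field only to conclude $y=0$ from $y=-y$, and they
use the realization only through $\alpha_j(h_i)=a_{ij}$. So Theorem
\ref{thm} holds for the Lie algebra defined by \eqref{basic} and
\eqref{serre} over any field of characteristic different from $2$. This
includes the split real form and the derived Kac-Moody algebra.
\end{rema}

\begin{rema}
In \cite{Ka} the Kac-Moody algebra is defined differently: it is the
quotient of our $\fg$ by the largest ideal meeting $\fh$ trivially. The
Gabber-Kac theorem \cite{GK} says that this ideal is zero for symmetrizable
$A$. It is needed only to translate Theorem \ref{thm} from the definition
used in \cite{St} to that one. We make no claim about this quotient for
nonsymmetrizable $A$.
\end{rema}

\end{document}
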